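\documentclass{appolb}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\bs}{\boldsymbol}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}
\title{Exclusive leptoproduction of a light vector meson at the twist-4 in a GTMD framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the complete twist-4 term of the amplitude for exclusive light vector meson leptoproduction in the CGC/shockwave formalism, at leading order in $\alpha_s$ and for massless quarks. The result holds for any photon polarization and momentum transfer, at finite $N_c$, and includes the $q\bar q$, $q\bar qg$, $q\bar qgg$ and $q\bar qq\bar q$ states. It is the first power correction to the dominant longitudinal amplitude, and it enters the cross section at the same order as the known twist-3 terms. It follows from a formula valid at every twist: each tree-level Fock component of the photon is one MacDonald function times a timelike $\gamma^*\to n$ partons amplitude, in which transverse velocities are replaced by transverse positions. We relate the result to the standard distribution amplitudes. We show that it is finite for a target of finite size, whereas its collinear limit has a logarithmic endpoint singularity.
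\end{abstract}

\section{Introduction}
Gluon saturation is described by the semi-classical effective theory of small-$x$ QCD~\cite{MV,Bal}. One of its cleanest probes is the reaction $\gamma^*P\to M(\rho,\phi,\omega)P$, measured in detail at HERA~\cite{HERA} and planned at the Electron-Ion Collider. Saturation matters at virtualities $Q^2$ of a few GeV$^2$, where corrections in $m_M^2/Q^2$ cannot be ignored. The twist-2 impact factor is known at next-to-leading order~\cite{NLO}. The twist-3 one, which describes transversely polarized mesons, was first obtained in the dilute forward limit~\cite{Anikin}. Boussarie, Fucilla, Szymanowski and Wallon extended it to a dense target and to general kinematics~\cite{BFSW1,BFSW2}, and their amplitudes were recently compared with data~\cite{Pheno}.

At this accuracy the cross section is still incomplete at relative order $1/Q^2$, because the interference of twist 2 with twist 4 is of the same order as the square of twist 3. Two-parton effects of this order have been estimated with model wave functions~\cite{FKS,IK}, and the twist-4 distribution amplitudes (DAs) were classified in ref.~\cite{BB}. To our knowledge, the twist-4 impact factor has not been calculated. It requires the four-parton components of the photon in coordinate space, with exact longitudinal kinematics.

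We obtain these components for any number of partons, building on three earlier observations. Motyka and Sta\'sto found that the like-helicity wave function of a real gluon equals its fragmentation amplitude with velocities replaced by positions~\cite{MS}. Beuf argued that a single Bessel function factorizes from each Fock component of the photon~\cite{Beuf}. Finally, a conformal map~\cite{HM} is known to relate soft radiation in $e^+e^-$ annihilation to small-$x$ evolution~\cite{Hatta}. We apply this map to the classical solution that generates tree amplitudes~\cite{BG}. This gives the wave function of a virtual photon for all parton species and helicities, without a soft approximation. Combined with refs.~\cite{BFSW1,BFSW2}, our result determines all helicity amplitudes through twist 4.

\section{Semi-classical small-$x$ formalism for arbitrary Fock states}
We write $k\cdot y=k^+y^-+k^-y^+-\bs k\cdot\bs y$, choose a frame where the photon has $q^+=1$ and $\bs q=0$, and use the gauge $A^+=0$. The target is a shockwave at $y^+=0$, and $V_i$ is its fundamental Wilson line at the point $\bs z_i$. For a transverse vector we set $v=v^1+iv^2$ and $\bar v=v^1-iv^2$, while a star denotes complex conjugation. We also define $a_\mu=gA^a_\mu t^a$, $D_\mu=\partial_\mu-ia_\mu$, $f_{\mu\nu}=i[D_\mu,D_\nu]$, $a=a_1+ia_2$, $\partial=\partial_1+i\partial_2$ and $j^\mu=g^2t^a\sum\bar\psi\gamma^\mu t^a\psi$, where the sum runs over flavors.

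Let $\chi$ be the good component of a massless quark field of chirality $h$. We give all formulas for $h=+$. Those for $h=-$ follow by exchanging barred and unbarred transverse components. With $\hat x=-i\partial_-$, the light-front field equations~\cite{KS} are
\begin{gather}
-2i\partial_+\chi=2a_+\chi+(i\bar\partial+\bar a)\,\xi\,,\qquad \xi=\hat x^{-1}(i\partial+a)\chi\,,\label{dirac}\\
a_+=-i\hat x^{-1}\partial_ia_i-\hat x^{-2}\rho\,,\qquad \rho=[a_i,\hat xa_i]+j^+\,,\label{gauss}\\
2\partial_+\partial_-a_i=i[a_+,\partial_-a_i]+\partial_-D_ia_++D_kf_{ki}+j^i\,.\label{ym}
\end{gather}
The current $J^\mu=\bar\psi\gamma^\mu\psi$ has the components $J^+=\chi^\dagger\chi$, $J=\chi^\dagger\xi$ and $\bar J=\xi^\dagger\chi$. As in ref.~\cite{BFSW1}, the amplitude is
\begin{equation}
\mathcal A=-ie_q\int_{y^+<0}\! d^4y\;e^{-iq\cdot y}\,\varepsilon_\mu\,\langle P(p')M(p_M)|J^\mu(y)-J^\mu(y)_{V=1}|P(p)\rangle\,,\label{amp}
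\end{equation}
with an implicit sum over flavors and chiralities. For a transverse photon, $\varepsilon\cdot J=-\bs\varepsilon\cdot\bs J$. For a longitudinal one we may use $\varepsilon\cdot J=QJ^+$. Indeed, the remaining term $q\cdot J/Q$ integrates to $J^+$ at $y^+=0^-$, which does not depend on $V$.

Let $\Phi(x,\bs z)$ be the coefficient of $e^{ixy^-}$ in $\chi^\dagger$, $\chi$ or $a_i$ just after the shockwave. Just before it, the fields are $\Phi^V=\chi^\dagger V$, $V^\dagger\chi$ and $V^\dagger a_iV$. Iterating eqs.~(\ref{dirac})--(\ref{ym}) expresses $J^\mu(y)$ as a series in $\Phi^V$. Each contraction between these fields costs a power of $\alpha_s$, and in normal-ordered terms only the creation modes, $x>0$, survive on the projectile vacuum. At leading order we therefore need the classical solution which equals $\Phi^V$ at $y^+=0^-$.

To construct it, we set $\tau=-y^+$ and introduce
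\begin{equation}
\tilde y^+=\frac1\tau\,,\qquad \tilde y^-=y^-+\frac{\bs y^2}{2\tau}\,,\qquad \tilde{\bs y}=\frac{\bs y}{\tau}\,.\label{map}
\end{equation}
This map is conformal, $d\tilde y^2=dy^2/\tau^2$, and it preserves the gauge because $\partial_-=\tilde\partial_-$. Classical massless QCD is conformally covariant. Hence a solution in the variable $\tilde y$ gives a solution in $y$, with
\begin{equation}
\chi=\frac{\tilde\chi}{\tau}\,,\qquad a_i=\frac{\tilde a_i}{\tau}\,,\qquad J^+=\frac{\tilde J^+}{\tau^2}\,,\qquad \bs J=\frac{\tilde{\bs J}-\bs y\tilde J^+}{\tau^3}\,.\label{transf}
\end{equation}
In the $\tilde y$ space we start from the free fields
\begin{equation}
\int_0^\infty\! dx\int\! d^2\bs z\;\frac{x}{2\pi i}\,e^{ip\cdot\tilde y}\,\Phi^V(x,\bs z)\,,\qquad p^+=x\,,\quad \bs p=x\bs z\,,\quad p^2=0\,,\label{free}
\end{equation}
for which $p\cdot\tilde y=x[y^-+(\bs y-\bs z)^2/2\tau]$. For a set $I$ of partons we define
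\begin{equation}
x_I=\sum_{i\in I}x_i\,,\qquad R_I=\frac1{x_I}\sum_{i\in I}x_iz_i\,,\qquad s_I=\Big(\sum_{i\in I}p_i\Big)^2=\sum_{i<j\in I}x_ix_j\bs z_{ij}^2\,.
\end{equation}
Note that $x_{ij}=x_i+x_j$, whereas $z_{ij}=z_i-z_j$. We iterate the field equations, inverting the wave operator on each product of plane waves by a division by $s_I$. The coefficients of the resulting series are the Berends--Giele currents~\cite{BG}. In particular, the coefficient in $\tilde J^\mu$ of a monomial $m$ of $n$ fields is the ordered tree amplitude $\mathcal J^\mu_m(p_1,\dots,p_n)$ for $\gamma^*\to n$ partons.

We must check that this solution has the required value at $\tau\to0$. Its linear term does, since $(x/2\pi i\tau)\exp[ix(\bs y-\bs z)^2/2\tau]$ is the free evolution kernel. Consider a current of $\chi$ or $a_i$ with $k\ge2$ legs, at fixed $x_i>0$. By Galilean and scale invariance it is a homogeneous function of the $\bs z_{ij}$, of degree $1-k$. A denominator $s_I$ vanishes only when all the points of $I$ coincide. If $l$ points are within a distance $\lambda$, each tree grows at most as $\lambda^{1-l}$, while the volume shrinks as $\lambda^{2l-2}$. The currents are therefore locally integrable. Now put $\bs z_i=\bs y+\sqrt\tau\lambda\bs n_i$, with $\sum_ix_i\bs n_i^2=1$. The $k$-leg term of the field becomes an absolutely convergent integral over the $\bs n_i$ of the current times
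\begin{equation}
\tau^{(k-1)/2}\int_0^\infty d\lambda\,\lambda^k\,e^{i\lambda^2/2}\prod_{i=1}^k\Phi^V(x_i,\bs y+\sqrt\tau\lambda\bs n_i)\,.
\end{equation}
For smooth and rapidly decreasing data, repeated integration by parts shows that the $\lambda$ integral stays bounded as $\tau\to0$. All nonlinear terms thus vanish at the shockwave, as they should. The solution is unique, because order by order the difference of two solutions obeys the free equation with zero data.

It remains to integrate over $y$ in eq.~(\ref{amp}). The $y^-$ integral gives $2\pi\delta(1-\sum_ix_i)$. The remaining phase is $[(\bs y-\bs b)^2+Z^2]/2\tau-Q^2\tau/2$, where
\begin{equation}
\bs b=\sum_ix_i\bs z_i\,,\qquad Z^2=\sum_{i<j}x_ix_j\bs z_{ij}^2\,.
\end{equation}
The $\bs y$ integral gives $2\pi i\tau$ and replaces $\bs y$ by $\bs b$ in eq.~(\ref{transf}). The $\tau$ integral gives $2K_0(QZ)$ for $J^+$, and $2iQK_1(QZ)/Z$ for $\bs J$. On the meson side, translation and Galilean invariance imply
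\begin{equation}
\langle M(p_M)|m|0\rangle=\delta\Big(p_M^+-\sum_ix_i\Big)\,e^{-i\bs p_M\cdot\bs b}\;\frac{f_M}{2}\,\psi_m(x_i,\bs z_{ij})\,,
\end{equation}
where $f_M$ is the decay constant. We call $\psi^V_m$ the same quantity with $\Phi\to\Phi^V$. With $[dx]=\delta(1-\sum_ix_i)\prod_idx_i$, we obtain
\begin{gather}
\mathcal A=\frac{e_qf_M}{2}\,\delta\Big(1-\frac{p_M^+}{q^+}\Big)\sum_{h,n}\int[dx]\prod_{i=1}^nd^2\bs z_i\;e^{-i\bs p_M\cdot\bs b}\,\langle P(p')|\Omega_n|P(p)\rangle\,,\nonumber\\
\Omega_n=\sum_m\mathcal W_m\,\big(\psi_m-\psi^V_m\big)\,,\label{master}
\end{gather}
where $m$ runs over the monomials with $n$ fields, and
\begin{equation}
\mathcal W_m=\frac{2\,x_1\cdots x_n}{(2\pi i)^{n-2}}\times
\begin{cases}
Q\,K_0(QZ)\,F^+_m & \text{for }\gamma^*_L\,,\\[1mm]
-\dfrac{iQ}{2Z}\,K_1(QZ)\,\big(\bar\varepsilon F_m+\varepsilon\bar F_m\big) & \text{for }\gamma^*_T\,.
\end{cases}\label{W}
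\end{equation}
Here $F^+_m=\mathcal J_m^+$ and $\bs F_m=\bs{\mathcal J}_m-\bs b\,\mathcal J^+_m$. They are the components of the timelike amplitude at the momenta $p_i^+=x_i$, $\bs p_i=x_i(\bs z_i-\bs b)$. No twist expansion has been made in eqs.~(\ref{master}) and (\ref{W}).

The functions $F_m$ are obtained algebraically. On the plane wave of a set $I$ one has $i\partial\to x_IR_I$ and $-2i\partial_+\to\sum_{i\in I}x_i\bs z_i^2$. Equations~(\ref{dirac}) and (\ref{gauss}) then become
\begin{align}
\frac{s_I}{x_I}\,\chi(I)={}&\sum_{I=AB}\Big[\frac{x_B}{x_I}(\bar R_B-\bar R_A)\,a(A)+(R_B-R_A)\,\bar a(A)-\frac{2\rho(A)}{x_A^2}\Big]\chi(B)\nonumber\\
&+\sum_{I=ABC}\frac{\bar a(A)\,a(B)\,\chi(C)}{x_B+x_C}\,,\label{rec}
\end{align}
where the sums run over ordered splittings. With $r_I=R_I-b$, we have
\begin{equation}
F^+=\sum\chi^\dagger(A)\chi(B)\,,\quad F=\sum r_B\,\chi^\dagger(A)\chi(B)+\sum\frac{\chi^\dagger(A)\,a(B)\,\chi(C)}{x_B+x_C}\,.\label{FF}
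\end{equation}
The series for $\chi^\dagger$ and $\bar F$ follow from those for $\chi$ and $F$ by Hermitian conjugation, together with $x_i\to-x_i$ at fixed $\bs z_i$.

\section{Exclusive light vector meson production at the twist-4}
The twist expansion is the Taylor expansion of $\psi_m$ in the $\bs z_{ij}$, with the Wilson lines kept intact. A term with $n$ fields and $l$ powers of $\bs z_{ij}$ has twist $n+l$. Its coefficient is a DA, renormalized at a scale of order $Q$. Angular momentum restricts the possible terms~\cite{JMY}: $\chi^\dagger\chi$ carries none, $a$ and $z$ carry one unit, and $\bar a$ and $\bar z$ carry the opposite unit. Even twists therefore produce only longitudinal mesons, and odd twists only transverse ones. The twist-4 term corrects the $\gamma^*_L\to M_L$ and $\gamma^*_T\to M_L$ amplitudes, and is given by eq.~(\ref{master}) with $n=2,3,4$. By reflection symmetry, the two chiralities share the same DAs.

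\subsection{2-body contribution: transverse motion of the pair}
For $m=\chi^\dagger(1)\chi(2)$, eq.~(\ref{FF}) gives $F^+=1$, $F=r_2$ and $\bar F=\bar r_1$. The corresponding $\mathcal W_{q\bar q}$ reproduces eq.~(11) of ref.~\cite{BFSW1}, with $\epsilon^{0123}=1$. The meson side is
\begin{equation}
\psi_{q\bar q}=\phi(x_1)-\tfrac14\,\kappa(x_1)\,\bs z_{12}^2+\dots\,,
\end{equation}
where $\phi$ is the twist-2 DA, normalized to unity, and $\kappa$ is of twist 4. In terms of $S_{ij}={\rm tr}(V_iV_j^\dagger)/N_c$ and of the dipole operator $\mathcal U_{ij}=1-S_{ij}$, the twist-4 term is
\begin{equation}
\Omega_2=-\tfrac14\,\kappa(x_1)\,\bs z_{12}^2\;\mathcal W_{q\bar q}\;\mathcal U_{12}\,.\label{O2}
\end{equation}

\subsection{3-body contribution: one gluon and one unit of orbital momentum}
The monomials are $\chi^\dagger(1)a(3)\chi(2)$ and $\chi^\dagger(1)\bar a(3)\chi(2)$. Equation~(\ref{rec}) gives $\chi(32)=[c_a\,a(3)+c_{\bar a}\,\bar a(3)]\chi(2)$, with
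\begin{equation}
c_a(3,2)=\frac1{x_3z_{23}}\,,\qquad c_{\bar a}(3,2)=\frac{x_{23}}{x_2x_3\bar z_{23}}\,.\label{c2}
\end{equation}
From eq.~(\ref{FF}) we then find
\begin{align}
F^+_a&=c_a(3,2)-c_{\bar a}(3,1)^*\,,& F^+_{\bar a}&=c_{\bar a}(3,2)-c_a(3,1)^*\,,\nonumber\\
F_a&=r_2F^+_a\,,& F_{\bar a}&=r_2F^+_{\bar a}-\frac{z_{23}}{x_2\bar z_{23}}\,,\nonumber\\
\bar F_a&=\bar r_1F^+_a+\frac{\bar z_{13}}{x_1z_{13}}\,,& \bar F_{\bar a}&=\bar r_1F^+_{\bar a}\,.\label{F3}
\end{align}
These kernels are known and test the normalization of eq.~(\ref{W}). For a longitudinal photon, using $f_{-i}=ix_3a_i$, the antiquark emission part of $-(\mathcal W_aa+\mathcal W_{\bar a}\bar a)$ is
\begin{equation}
\frac{x_1Q\,K_0(QZ)}{\pi\,\bs z_{23}^2}\Big[\Big(1+\frac{2x_2}{x_3}\Big)\delta^{ik}-ih\,\epsilon^{ik}\Big]z_{23}^i\,f_{-k}\,,
\end{equation}
in agreement with eqs.~(15)--(18) of ref.~\cite{BFSW1}.

In a longitudinal meson, the gluon helicity must be balanced by one power of the separations. This defines four functions of $x_1,x_2,x_3$:
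\begin{equation}
\psi_a=i\,(T_1z_{13}+T_2z_{23})\,,\qquad\psi_{\bar a}=i\,(\bar T_1\bar z_{13}+\bar T_2\bar z_{23})\,.\label{psi3}
\end{equation}
There is a single color singlet, and the Fierz identity gives
\begin{equation}
\Omega_3=\big(\mathcal W_a\psi_a+\mathcal W_{\bar a}\psi_{\bar a}\big)\frac{N_c^2}{N_c^2-1}\Big[\mathcal U_{13}+\mathcal U_{32}-\mathcal U_{13}\mathcal U_{32}-\frac{\mathcal U_{12}}{N_c^2}\Big]\,.\label{O3}
\end{equation}

\subsection{4-body contribution: two gluons or a second pair}
Here $\psi_m$ is needed at zero separation, so the two extra partons have opposite helicities. The monomials are $\chi^\dagger(1)X_m\chi(2)$, with $X_{a\bar a}=a(3)\bar a(4)$, $X_{\bar aa}=\bar a(3)a(4)$ and $X_{\uparrow,\downarrow}=g^2t^a\sum\chi^\dagger(3)t^a\chi(4)$. The arrows denote the chirality $\pm$ of the second pair, whose flavor is summed over.

We first need the two-leg gluon current. Evaluating eq.~(\ref{ym}) at $R_{34}=0$, with $a_+(k)=-z_k^ia_i(k)$ on the external legs, and using Galilean invariance, we get
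\begin{align}
a_i(34)={}&-\frac{2z_{34}^k}{\bs z_{34}^2}\Big[\frac{a_k(3)a_i(4)}{x_3}+\frac{a_i(3)a_k(4)}{x_4}-\delta_{ik}\frac{a_l(3)a_l(4)}{x_{34}}\Big]\nonumber\\
&-\frac{j^i(34)-R^i_{34}\,j^+(34)}{s_{34}}\,.
\end{align}
Thus $X_m$ enters $a(34)$, $\bar a(34)$ and $\rho(34)$ with the coefficients $\alpha_m/(x_{34}\bar z_{34})$, $\beta_m/(x_{34}z_{34})$ and $\rho_m$, which are listed in the table below. With $v=R_{24}-z_3$ and $w=z_2-R_{34}$, eq.~(\ref{rec}) gives the coefficient of $X_m\chi(2)$ in $\chi(342)$:
\begin{equation}
c_m(3,4,2)=\frac{x_{234}}{s_{234}}\Big[\frac{x_2\,\alpha_m\,\bar w}{x_{234}x_{34}\bar z_{34}}+\frac{\beta_m\,w}{x_{34}z_{34}}-\frac{2\rho_m}{x_{34}^2}+e_m\Big]\,,\label{c3}
\end{equation}
where $e_m$ collects the terms in which both gluons attach to the fermion line:
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
m&\alpha_m&\beta_m&\rho_m&e_m\\\hline
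a\bar a&-x_3/x_4&-x_4/x_3&(x_4-x_3)/2&\bar v\,c_{\bar a}(4,2)\,x_{24}/x_{234}\\
\bar aa&-x_4/x_3&-x_3/x_4&(x_4-x_3)/2&v\,c_a(4,2)+1/x_{24}\\
\uparrow&1/x_4&-1/x_3&1&0\\
\downarrow&-1/x_3&1/x_4&1&0
\end{array}
\end{equation*}
The longitudinal kernels are then
\begin{align}
F^+_{a\bar a}&=c_{a\bar a}(3,4,2)+c_{a\bar a}(4,3,1)^*-c_{\bar a}(3,1)^*c_{\bar a}(4,2)\,,\nonumber\\
F^+_{\bar aa}&=c_{\bar aa}(3,4,2)+c_{\bar aa}(4,3,1)^*-c_a(3,1)^*c_a(4,2)\,,\nonumber\\
F^+_{\uparrow,\downarrow}&=c_{\uparrow,\downarrow}(3,4,2)-c_{\uparrow,\downarrow}(4,3,1)^*\,.\label{F4L}
\end{align}
For the transverse ones we write $F_m=r_2F^+_m+d_m$. We insert in eq.~(\ref{FF}) the identities $r_{234}-r_2=-x_{34}w/x_{234}$ and
\begin{equation*}
s_{234}=x_2x_{34}|w|^2+\frac{x_{234}x_3x_4}{x_{34}}|z_{34}|^2=x_{24}x_{34}\,w\bar v+x_4x_{234}\,z_{24}\bar z_{34}\,.
\end{equation*}
The terms in $\bar w$ and $\bar v$ cancel against the last sum in eq.~(\ref{FF}), leaving
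\begin{gather}
d_{a\bar a}=\frac{z_{24}}{s_{234}}\Big[\frac{x_4z_{24}}{x_3z_{34}}+\frac{x_{24}\bar z_{34}}{x_2\bar z_{24}}-1\Big]+\frac{x_{13}\,z_{24}}{x_1x_2x_3\,z_{13}\bar z_{24}}\,,\nonumber\\
d_{\bar aa}=\frac{x_3z_{23}^3}{x_4z_{24}z_{34}s_{234}}\,,\quad d_\uparrow=\frac{z_{24}^2}{x_3z_{34}s_{234}}\,,\quad d_\downarrow=-\frac{z_{23}^2}{x_4z_{34}s_{234}}\,.\label{F4T}
\end{gather}
Finally, $\bar F_m=\pm F_m(1\leftrightarrow2,3\leftrightarrow4)^*$, with the upper sign for gluons and the lower one for quarks.

The $q\bar qgg$ state has three color singlets and the four-quark state has two. We denote by $\lla\cdots\rra$ a meson matrix element at $\bs z_i=0$ and $\bs p_M=0$, normalized like $\psi_m$. With $i,j,k,l$ now color indices, the 4-body DAs are defined by
\begin{align}
\lla\chi^\dagger_i(1)\,a^a(3)\,\bar a^b(4)\,\chi_j(2)\rra&=\big[G^{(1)}_{a\bar a}\,t^bt^a+G^{(2)}_{a\bar a}\,t^at^b+G^{(3)}_{a\bar a}\,\delta^{ab}\big]_{ji}\,,\nonumber\\
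g^2\sum\lla\chi_i^\dagger(1)\chi_j(2)\,\chi_k^\dagger(3)\chi_l(4)\rra&=G^{(4)}_{\uparrow,\downarrow}\,\delta_{ij}\delta_{kl}+G^{(5)}_{\uparrow,\downarrow}\,\delta_{il}\delta_{kj}\,,
\end{align}
and likewise for $\bar aa$. Inserting the rotated fields and applying the Fierz identity gives $\psi^V_m=\sum_kG_m^{(k)}\mathcal O_k$, where
\begin{align}
4\,\mathcal O_1&=N_c^3S_{13}S_{34}S_{42}-N_c(S_{13}S_{32}+S_{14}S_{42})+S_{12}/N_c\,,\nonumber\\
4\,\mathcal O_2&=N_cS_{134234}-N_c(S_{13}S_{32}+S_{14}S_{42})+S_{12}/N_c\,,\nonumber\\
2\,\mathcal O_3&=N_c^2S_{34}S_{1342}-S_{12}\,,\nonumber\\
2\,\mathcal O_4&=N_c(S_{1432}-S_{12}S_{34})\,,\qquad 2\,\mathcal O_5=N_c^2S_{14}S_{32}-S_{1234}\,,\label{ops}
\end{align}
and $S_{ijkl\dots}={\rm tr}(V_iV_j^\dagger V_kV_l^\dagger\cdots)/N_c$. Therefore
\begin{equation}
\Omega_4=\sum_m\mathcal W_m\sum_kG^{(k)}_m\big(\mathcal O_k|_{V=1}-\mathcal O_k\big)\,.\label{O4}
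\end{equation}
Equations~(\ref{O2}), (\ref{O3}) and (\ref{O4}), inserted in eq.~(\ref{master}), are the complete twist-4 amplitude. This is the first twist at which quadrupole and sextupole operators appear.

\subsection{Equations of motion and gauge-invariant DAs}
Let $G_m=\sum_kG_m^{(k)}\mathcal O_k|_{V=1}$, with arguments ordered as $(x_1,x_3,x_4,x_2)$, and let $\varrho=\sum_m\rho_mG_m$. Since $a_i=f_{-i}/(ix)$, the 4-body DAs are matrix elements of gauge-invariant light-ray operators, whose links equal unity in our gauge. To bring the 3-body DAs to this form, we use the definition of $\xi$ and the identity
\begin{equation*}
i(f_{-+}+if_{12})=i\bar\partial a+\hat x^{-1}\rho+\tfrac12[\bar a,a]\,,
\end{equation*}
which follows from eq.~(\ref{gauss}). Differentiating eq.~(\ref{psi3}), with $\bar\partial z=\partial\bar z=2$, we obtain
\begin{align}
2T_1&=-x_1\lla\xi^\dagger a\chi\rra-\int_0^{x_1}\!dt\;G_{\bar aa}(x_1-t,t,x_3,x_2)\,,\nonumber\\
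2\bar T_2&=-x_2\lla\chi^\dagger\bar a\xi\rra+\int_0^{x_2}\!dt\;G_{\bar aa}(x_1,x_3,t,x_2-t)\,,\nonumber\\
2(T_1+T_2)&=i\lla\chi^\dagger(f_{-+}+if_{12})\chi\rra-\int_0^{x_3}\!dt\,\Big[\frac{\varrho}{x_3}+\frac{G_{\bar aa}-G_{a\bar a}}2\Big]\,,\nonumber\\
2(\bar T_1+\bar T_2)&=i\lla\chi^\dagger(f_{-+}-if_{12})\chi\rra-\int_0^{x_3}\!dt\,\Big[\frac{\varrho}{x_3}-\frac{G_{\bar aa}-G_{a\bar a}}2\Big]\,.\label{dict}
\end{align}
In the last two lines the arguments are $(x_1,t,x_3-t,x_2)$. The four matrix elements on the right are combinations of the light-cone projections that define the DAs $\Phi$, $\widetilde\Phi$, $\Psi$ and $\widetilde\Psi$ of ref.~\cite{BB}.

The function $\kappa$ is not independent. On $\lla\chi^\dagger\chi\rra$, the total derivative $-2i\partial_+$ gives $m_M^2\phi$. We evaluate the same derivative with eqs.~(\ref{dirac}), (\ref{gauss}) and their conjugates. With $\Theta=T_1+T_2+\bar T_1+\bar T_2$, the comparison gives
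\begin{align}
\frac{\kappa(x)}{x(1-x)}=m_M^2\phi(x)&-2\int[dx]\,\delta(x-x_{13})\Big[\frac{\Theta}{x_3}+\frac{T_1}{x_1}-\frac{\bar T_2}{x_{13}}\Big]\nonumber\\
&+2\int[dx]\,\delta(x-x_1)\Big[\frac{\Theta}{x_3}+\frac{\bar T_2}{x_2}-\frac{T_1}{x_{23}}\Big]\nonumber\\
&-\int[dx]\,\delta(x-x_{134})\Big[\frac{G_{\bar aa}}{x_{13}}+\frac{2\varrho}{x_{34}^2}\Big]\nonumber\\
&-\int[dx]\,\delta(x-x_1)\Big[\frac{G_{\bar aa}}{x_{24}}-\frac{2\varrho}{x_{34}^2}\Big]\,.\label{eom}
\end{align}
The explicit mass term multiplies the twist-2 integrand by $-m_M^2Z^2/4$. By Bessel's equation, its contribution for the two photon polarizations is
\begin{equation}
\delta\mathcal A_L=-m_M^2\,Q\,\frac{\partial}{\partial Q^2}Q^2\frac{\partial}{\partial Q^2}\frac{\mathcal A_L^{\rm tw2}}{Q}\,,\qquad
\delta\mathcal A_T=-m_M^2\,Q^2\frac{\partial^2\mathcal A_T^{\rm tw2}}{(\partial Q^2)^2}\,,\label{mass}
\end{equation}
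for any $\phi$ and at fixed target matrix element. For a forward dipole amplitude proportional to $|\bs z_{12}|^{2\gamma}$, one has $\delta\mathcal A_L/\mathcal A_L^{\rm tw2}=-(1+\gamma)^2m_M^2/Q^2$. The multi-parton terms are of the same power and must be added to it.

We now give two checks. First, $\langle M|J^+(y)|0\rangle=f_Me^{ip_M\cdot y}$ implies that $\sum_m\mathcal W_m\psi_m$, integrated at fixed $\bs b$ for a longitudinal photon, equals $4\pi Q/(Q^2+m_M^2)$. Its twist-4 part must be $-4\pi m_M^2/Q^3$. We use Jacobi variables $u$, for which $|u|=Z$ and $\prod_ix_id^2\bs z_i=d^2\bs b\,d^{2n-2}u$. Averaging over their phases replaces $z_{13}/z_{23}$ by $x_2/x_{23}$ and $z_{23}/z_{13}$ by $x_1/x_{13}$. In eq.~(\ref{F4L}) it removes the terms in $v$ and $w$ and the products of two currents. The $\rho_m$ terms then cancel between the quark and the antiquark. Using $\int d^4u\,K_0=8\pi^2/Q^4$ and $\int d^6u\,K_0\,x_{234}/s_{234}=8\pi^3/Q^4$, we find
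\begin{equation}
-\frac{4\pi}{Q^3}\bigg\{\int\![dx]\frac{\kappa}{x_1x_2}+2\!\int\![dx]\Big[\frac{T_1}{x_1x_{23}}-\frac{\bar T_2}{x_2x_{13}}\Big]+\int\![dx]\frac{G_{\bar aa}}{x_{13}x_{24}}\bigg\}\,.
\end{equation}
By the integral of eq.~(\ref{eom}) over $x$, the curly bracket equals $m_M^2$, as required.

Second, we take $\phi=6x(1-x)$ and keep, among the higher-twist couplings, only the parameter $\zeta_4$ defined in eq.~(4.6) of ref.~\cite{BB}. In the lowest conformal partial wave, the 4-body DAs and $\lla\chi^\dagger f_{-+}\chi\rra$ vanish, while
\begin{equation*}
\lla\chi^\dagger f_{12}\chi\rra=x_1\lla\xi^\dagger a\chi\rra=-x_2\lla\chi^\dagger\bar a\xi\rra=40\,m_M^2\zeta_4\,x_1x_2x_3\,.
\end{equation*}
Equations~(\ref{dict}) and (\ref{eom}) give $T_2=\bar T_1=0$ and
\begin{equation}
\bar T_2=-T_1=20\,m_M^2\zeta_4\,x_1x_2x_3\,,\qquad\kappa=m_M^2\,x^2(1-x)^2\Big(6+\frac{80}3\zeta_4\Big)\,.\label{model}
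\end{equation}
A straight gauge link between the two quark fields adds to $\kappa$ the term
\begin{equation*}
2\!\int\![dx]\!\int_0^1\!dt\;\delta(x-x_1-tx_3)\big[(1-t)T_1-t\bar T_2\big]=-10\,m_M^2\zeta_4\,x^2(1-x)^2\,.
\end{equation*}
The sum is $m_M^2\mathbb A/4$, with $\mathbb A=30x^2(1-x)^2(\frac45+\frac{20}9\zeta_4)$. This is the covariant two-particle DA of ref.~\cite{BB} in the same approximation.

\subsection{Endpoint behavior}
The twist-4 amplitude converges absolutely under two assumptions. The first is that $V=1$ outside a region of finite area. Since $V$ is unitary, the $\bs b$ integral of each subtracted operator is then bounded uniformly in the $\bs z_{ij}$. The second is that each $n$-body DA is bounded by a constant times $x_1\cdots x_n$. In a conformal partial wave, the fields $\chi$, $\xi$, $f_{-i}$ and $(f_{-+},f_{12})$ come with the powers $x$, $1$, $x^2$ and $x$, times a polynomial~\cite{BB}. By eqs.~(\ref{dict}) and (\ref{eom}), the second assumption thus holds for any finite number of partial waves.

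For disjoint sets $A$ and $B$ one has $|R_A-R_B|=|u_{AB}|/\sqrt{\mu_{AB}}$, where $\mu_{AB}=x_Ax_B/(x_A+x_B)$ and $u_{AB}$ is an orthogonal projection of $u$ on a plane. We also have $\mu_{23}/\mu_{13}\le1/x_1$, $|v/z_{24}|\le\sqrt{s_{234}/x_3}/|u_{24}|$ and $|w/z_{34}|\le\sqrt{s_{234}/x_2}/|u_{34}|$. Using these bounds term by term in eqs.~(\ref{c2}) and (\ref{c3}), we get, for $i=1,2$,
\begin{gather}
x_1x_2x_3\,|c_{a,\bar a}(3,2)\,z_{i3}|\le\frac{Z}{|u_{23}|}\,,\qquad x_2x_4\,|c_{a,\bar a}(4,2)|\le\frac1{|u_{24}|}\,,\nonumber\\
x_2x_3x_4\,|c_m(3,4,2)|\le{\rm const}\,\sqrt{\frac{x_{234}}{s_{234}}}\,\Big(\frac1{|u_{24}|}+\frac1{|u_{34}|}\Big)\,,
\end{gather}
and similarly on the quark side. For $n=2$, simply $x_1x_2\bs z_{12}^2=Z^2$. Since $\sqrt{s_{234}/x_{234}}$ is the length of a four-dimensional projection of $u$, all these bounds have finite, $x_i$-independent integrals against $K_0(Q|u|)\,d^{2n-2}u$. For a transverse photon, the first sum for $F$ in eq.~(\ref{FF}) has an extra factor $|r_B|\le Z/\sqrt{x_B}$, which is integrable in $x_B$. The terms of the second sum, multiplied by $\psi_m$, are bounded by a constant times $Z$ for $n=3$, and times $1/|u_{24}|$ or $1/|u_{34}|$ for $n=4$. All of them are integrable against $K_1(Q|u|)/|u|$. This proves the convergence.

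The target cannot be expanded in the same way as the meson. Consider a longitudinal photon at $\bs p_M=0$ in the collinear limit, where $\int d^2\bs b\,\mathcal U_{ij}\propto\bs z_{ij}^2$ and the double dipole is dropped. The color factor in eq.~(\ref{O3}) becomes
\begin{equation*}
\mathcal C=\bs z_{13}^2+\bs z_{23}^2+\frac{2\,\bs z_{13}\cdot\bs z_{23}}{N_c^2-1}\,.
\end{equation*}
For $n=3$, the average of a function of degree two with the weight $K_0(QZ)$ is $8/Q^2$ times its average with the weight $e^{-Z^2}$. For the latter weight, $\ell=z_1-R_{23}$ and $z_{23}$ are independent, with variances $\nu=1/(x_1x_{23})$ and $1/\mu_{23}$. Since $z_{13}=\ell+x_2z_{23}/x_{23}$ and $z_{13}F_a^+=-\nu+\ell/(x_3z_{23})$, we get
\begin{equation*}
\langle z_{13}F^+_a\,\mathcal C\rangle=-\nu\Big[\nu+\frac1{\mu_{23}}+\frac1{(N_c^2-1)x_3}\Big]\,.
\end{equation*}
With the DAs~(\ref{model}), the $\bar a$ term gives the same contribution after $1\leftrightarrow2$. The 3-body amplitude is then
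\begin{equation}
\frac{\mathcal A_3}{\mathcal A_L^{\rm tw2}}=\frac{80}3\,\frac{m_M^2\zeta_4}{Q^2}\int[dx]\Big[\frac{x_2x_3}{x_1x_{23}^2}+1+\frac{x_2}{(N_c^2-1)x_{23}}\Big]\,.
\end{equation}
The first term equals $\frac{40}9\,(m_M^2\zeta_4/Q^2)\int_0^1dx_1(1-x_1)/x_1$ and diverges. The 2-body term is proportional to $\int[dx]\,\kappa/(x_1x_2)^2$, which is finite, so there is no cancellation. The divergence comes from dipoles of size $1/(Q\sqrt{x_1})$, for which the quadratic approximation fails. For a target with saturation scale $Q_s\ll Q$, we therefore expect it to turn into $\ln(Q^2/Q_s^2)$.

\section{Summary and conclusion}
We expressed every tree-level Fock component of a virtual photon crossing a shockwave through a timelike amplitude, eqs.~(\ref{master}) and (\ref{W}). The leading-order impact factor at any twist then follows from an algebraic recursion. We solved this recursion through four partons and obtained the complete twist-4 amplitude for $\gamma^*P\to M(\rho,\phi,\omega)P$. Together with the twist-3 results of refs.~\cite{BFSW1,BFSW2}, it provides all the projectile-side corrections of relative order $1/Q^2$ to the cross section and to the spin-density matrix. The endpoint singularity known for transverse mesons also affects the longitudinal amplitude at this order, and it is absent when the Wilson lines are kept unexpanded.

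The calculation is limited to the eikonal approximation, to massless quarks and to leading order in $\alpha_s$, and we have not addressed factorization beyond that order. The 4-body DAs are poorly known, but they can be set to zero consistently in the two lowest conformal partial waves~\cite{BB}. To that accuracy, the twist-4 term involves only existing models of the DAs and the target operators already present at twist 3.

\end{document}
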